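\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dvg}{\nabla\cdot}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mF}{\mathcal F}
\newcommand{\mM}{\mathcal M}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\mX}{\mathcal X}
\newcommand{\mZ}{\mathcal Z}

\title[Imaging a steady flow from the boundary]
{Imaging a steady Navier--Stokes flow from the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the imaging of a steady incompressible flow in dimension
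$n\geq3$ from velocities and tractions measured at the boundary. The flow
obeys the Navier--Stokes equations with a viscosity, an inertial
coefficient, a drag matrix and a body force that are all smooth and
unknown. We prove that the measurements determine the first three
coefficients and the flow itself. They determine the force up to the
gradient of a function vanishing at the boundary, and this is optimal. No
smallness or nondegeneracy of the flow is assumed. The proof rests on a
global uniqueness theorem for the Stokes system with an arbitrary drift and
an arbitrary matrix potential. Unlike its scalar counterpart, this linear
problem has no gauge invariance.
\end{abstract}

\maketitle

\section{Introduction}

Consider a viscous fluid in steady motion inside an opaque container or a
porous body. The fluid may be driven by interior forces to which we have no
access. We can, however, change the velocity at the boundary slightly and
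record the traction that the new steady flow exerts there. We ask what such
measurements reveal about the medium, the forces, and the motion inside.

This is an inverse boundary value problem of the type introduced by
Calder\'on \cite{Ca}. For scalar equations, we refer to \cite{SU} for the
conductivity equation, to \cite{CNS,NSU} for equations with first-order
terms, and to \cite{Is,JNS,LL} for nonlinear equations and unknown sources.
Systems are studied in \cite{Ce,Es,ER}, and the problem for
three-dimensional isotropic elasticity was solved recently in \cite{DD,OAI}.

We model the velocity $u$ and the pressure $p$ in a bounded domain
$\Omega\subset\R^n$ by
\begin{equation}\label{eq:NS}
-\dvg\big(2\mu\,\eps(u)\big)+\rho\,(u\cdot\nabla)u+Ku+\nabla p=f,
\qquad \dvg u=0\quad\mbox{in }\Omega .
\end{equation}
Here $\eps(u)$ is the symmetric gradient, $\mu(x)$ the viscosity, $\rho(x)$
the coefficient of inertia and $f(x)$ the body force. The matrix $K(x)$ is
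arbitrary. Its symmetric part describes the Darcy drag of an anisotropic
porous medium and its antisymmetric part a Coriolis force. The classical
equations correspond to $\rho=1$ and $K=0$.

We prove that for $n\geq3$, the boundary data of the flows close to any one
steady flow determine $\mu$, $\rho$, $K$ and the velocity throughout
$\Omega$. They determine $f$ up to a gradient that can be absorbed in the
pressure. The Reynolds number is arbitrary, and the Dirichlet problem need
not be uniquely solvable.

The closest earlier results recover the viscosity alone. In dimension
three, Heck, Li and Wang \cite{HLW} did so for the Stokes system, and Li and
Wang \cite{LW} for \eqref{eq:NS} with $\rho=1$, $K=0$ and $f=0$, by
linearizing about the fluid at rest. The planar versions are proved in
\cite{IY,LUW}. Unknown forces have been considered for time-dependent
linearized flows with interior observations, see \cite{CIPY}. When
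$f$ is unknown in \eqref{eq:NS}, rest is in general not a solution. One has
to linearize about an unknown flow, and this adds an unknown drift and an
unknown matrix potential to the Stokes system. To our knowledge, uniqueness
was open for that linear problem as well as for the nonlinear one.

Two mechanisms are at work: (i) the pressure and the incompressibility
constraint remove the gauge invariances of the scalar problem; and (ii)
inertia turns the flow into a coefficient of the linearized system, and so
makes it visible from the boundary.

The problem and the theorems are stated in section \ref{sec:results}. We
prove uniqueness for the linearized system in section \ref{sec:linear} and
for the nonlinear system in section \ref{sec:nonlinear}. Both sections use
complex geometric optics (CGO) solutions, which we construct in section
\ref{sec:CGO}.

\section{Presentation of the problem and main results}\label{sec:results}

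Throughout, $n\geq3$ and $\Omega\subset\R^n$ is a bounded connected open set
with smooth boundary and outer unit normal $\nu$. Smooth means $C^\infty$ up
to the boundary. The product $\xi\cdot\eta$ is bilinear on $\C^n$, and
$(\nabla u)_{ij}=\partial_ju_i$. We call $(\mu,\rho,K,f)$ \emph{admissible}
if these functions are smooth and real, with $\mu>0$ and $\rho>0$ on $\Ob$.
The Cauchy data of a pair $(u,p)$ are its velocity and traction,
\[
\mT(u,p):=\big(u,\ \mathsf t(u,p)\big)\big|_{\partial\Omega},\qquad
\mathsf t(u,p):=2\mu\,\eps(u)\nu-p\nu .
\]

The linearization of \eqref{eq:NS} about a solution has the form
\begin{equation}\label{eq:lin}
\mS(v,p):=-\dvg\big(2\mu\,\eps(v)\big)+(b\cdot\nabla)v+Bv+\nabla p=0,
\qquad\dvg v=0,
\end{equation}
with
\begin{equation}\label{eq:bB}
b=\rho u,\qquad B=K+\rho\nabla u .
\end{equation}
We study \eqref{eq:lin} for any smooth complex-valued function $\mu$ with
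$\operatorname{Re}\mu>0$, vector field $b$ and matrix $B$. The system is
elliptic in the sense of Douglis and Nirenberg, and the Dirichlet condition
on $v$ is complementing \cite{ADN}. The transposed operator $\mS^t$ is of
the same form, with coefficients $(\mu,-b,B^T-(\dvg b)I)$.

It is useful to rewrite \eqref{eq:lin} with the Laplacian as principal
part. Set
\[
a=\frac{b-\nabla\mu}{\mu},\quad c=\frac{\nabla\mu}{\mu},\quad
V=\frac{B+\nabla^2\mu}{\mu},\quad q=\frac{p-\nabla\mu\cdot v}{\mu},
\]
and let $L=-\Delta+a\cdot\nabla$ and $U=(v,q)$. Since
$(\nabla v)^T\nabla\mu=\nabla(\nabla\mu\cdot v)-(\nabla^2\mu)v$, the system
\eqref{eq:lin} is equivalent to
\begin{equation}\label{eq:red}
\mP'U:=Lv+Vv+\nabla q+cq=0,\qquad \dvg v=0 .
\end{equation}
We now append the divergence of the first equation, as is done for
Maxwell's equations in \cite{BZ,CP}. With $J:=V+\nabla a$, define
\[
\mP''U:=-\Delta q-\dvg(cq)
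-\sum_{i,j}\big(J_{ji}\,\partial_jv_i+(\partial_jV_{ji})v_i\big).
\]
Then for every $U$,
\begin{equation}\label{eq:div}
\dvg\mP'U+\mP''U=L(\dvg v).
\end{equation}
Hence solutions of \eqref{eq:red} satisfy $\mP U=0$, where $\mP=(\mP',\mP'')$
has principal part $-\Delta I_{n+1}$. A prime will always denote the first
$n$ components of a vector in $\C^{n+1}$.

We call $\theta\in\C^n\setminus\{0\}$ \emph{null} if $\theta\cdot\theta=0$.
For a differential operator $\mQ$ we write
$\mQ_\tau=e^{-\tau\theta\cdot x}\mQ e^{\tau\theta\cdot x}$. If $\theta$ is
null, then
\begin{equation}\label{eq:T}
\mP_\tau=\tau T+\mP,\qquad T:=-2\theta\cdot\nabla+\mA(\theta),
\end{equation}
where the first-order part of $\mP$ is given by
\begin{equation}\label{eq:A}
\mA(\theta)(v,q)=\big((a\cdot\theta)v+q\theta,\
-\theta\cdot Jv-(c\cdot\theta)q\big).
\end{equation}
The matrix $\mA(\theta)$ preserves the space of polarizations compatible
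with incompressibility,
\[
E_\theta:=\{(v,q)\in\C^n\times\C:\ \theta\cdot v=0\}.
\]

Let $\mC$ be the set of Cauchy data of the smooth solutions of
\eqref{eq:lin}. An index $j=1,2$ on $\mC$, $\mS$, $\mP$, and so on refers to
the $j$th set of coefficients. Our first result is the following.

\begin{theorem}\label{thm:lin}
Let $(\mu_j,b_j,B_j)$, $j=1,2$, be smooth and complex-valued, with
$\operatorname{Re}\mu_j>0$ on $\Ob$. If $\mC_1\subset\mC_2$, then
\[
\mu_1=\mu_2,\qquad b_1=b_2,\qquad B_1=B_2\qquad\mbox{in }\Omega .
\]
\end{theorem}

For $n=3$, $b_j=0$ and $B_j=0$, this is the problem treated in \cite{HLW}.

\begin{remark}
The corresponding statement for a scalar equation
$-\dvg(\mu\nabla v)+b\cdot\nabla v+Bv=0$ is false. One may multiply the
equation by a positive function and the unknown by another, both equal to
$1$ near $\partial\Omega$, without changing the Cauchy data. In particular
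$\mu$ cannot be recovered at any interior point. For \eqref{eq:lin}, the
first operation is incompatible with the term $\nabla p$ and the second with
the constraint $\dvg v=0$. Theorem \ref{thm:lin} shows that no other
invariance takes their place.
\end{remark}

We return to \eqref{eq:NS}. Let $\Sigma\subset\partial\Omega$ be the
nonempty open set on which measurements are made. Denote by $\mM_j$ the set
of smooth real solutions $(u,p)$ of \eqref{eq:NS} with coefficients
$(\mu_j,\rho_j,K_j,f_j)$ and with $u=0$ on $\partial\Omega\setminus\Sigma$.
We give $\mM_j$ the $C^\infty$ topology.

\begin{theorem}\label{thm:NS}
Let $(\mu_j,\rho_j,K_j,f_j)$, $j=1,2$, be admissible. Assume that either
\begin{itemize}
\item[(i)] $\Sigma=\partial\Omega$, or
\item[(ii)] $\Sigma$ is arbitrary, $\partial\Omega$ is connected, and the two
sets of coefficients agree near $\partial\Omega$.
\end{itemize}
Suppose that each element of a nonempty open set $\mO\subset\mM_1$ has the
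same Cauchy data on $\Sigma$ as some element of $\mM_2$. Then
\begin{equation}\label{eq:concl}
\mu_1=\mu_2,\qquad\rho_1=\rho_2,\qquad K_1=K_2,\qquad f_2-f_1=\nabla\pi
\end{equation}
for a smooth function $\pi$ with $\pi|_{\partial\Omega}=0$. Moreover, an
element of $\mM_1$ and an element of $\mM_2$ with the same Cauchy data on
$\Sigma$ have the same velocity in $\Omega$.
\end{theorem}

The conclusion is optimal. Under \eqref{eq:concl}, the map
$(u,p)\mapsto(u,p+\pi)$ is a bijection from $\mM_1$ to $\mM_2$ that preserves
Cauchy data. Inertia is also necessary. If $\rho=0$, any compactly supported
solenoidal field can be added to all the flows by changing $f$.

\section{Uniqueness for the linearized system}\label{sec:linear}

We first prove Theorem \ref{thm:lin} for coefficients that agree to infinite
order at $\partial\Omega$, and then show that this always holds. We compare
the transport equations of the two systems and use the holomorphic
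dependence of the comparison on $\theta$. This idea is due to Eskin
\cite{Es}; see also \cite{Ce}, and \cite{DDDZ,DD,OAI} for its recent use in
elasticity. Here the comparison must be made at two consecutive orders in
$\tau$.

Fix an open ball $\B\supset\Ob$. The following lemma is proved in section
\ref{sec:CGO}.

\begin{lemma}\label{lem:CGO}
Let $\theta$ be null.
\begin{itemize}
\item[(a)] Let $\mQ$ be $-\Delta$ plus a first-order matrix differential
operator with smooth coefficients on $\overline\B$. For large $\tau>0$,
\begin{equation}\label{eq:Carl}
\tau\|W\|_{L^2}\leq C\|\mQ_\tau W\|_{L^2},\qquad W\in C_c^\infty(\B).
\end{equation}
\item[(b)] Let $\mu,b,B$ be smooth on $\R^n$ with $\operatorname{Re}\mu>0$.
There is a smooth map $Y:\overline\B\to GL(E_\theta)$ with $TY=0$ and the
following property. For each $\xi\in E_\theta$ and large $\tau>0$, the system
\eqref{eq:red} has a smooth solution $e^{\tau\theta\cdot x}A^\tau$ on
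$\overline\B$, and $A^\tau\to Y\xi$ in $C^1(\overline\B)$ as $\tau\to\infty$.
\end{itemize}
\end{lemma}

We make no claim on how $Y$ depends on $\theta$. Holomorphy comes instead
from compact support. In the next lemma both sets of coefficients are smooth
on $\overline\B$.

\begin{lemma}\label{lem:hol}
Let $j\in\{1,2\}$ and $d\in\{0,-1\}$. Let $F(x,\theta)$ be a matrix of size
$n+1$, smooth in $x$ and a homogeneous polynomial of degree $d+1$ in
$\theta$. Suppose that for every null $\theta$ the equation
\begin{equation}\label{eq:X}
2\theta\cdot\nabla X=\mA_j(\theta)X-X\mA_1(\theta)+F(x,\theta)|_{E_\theta}
\end{equation}
has a solution $X_\theta\in L^2(\B;\operatorname{Hom}(E_\theta,\C^{n+1}))$
supported in $\Ob$. Then this solution is unique and smooth in $x$, and
$X_{\lambda\theta}=\lambda^dX_\theta$ for $\lambda\in\C\setminus\{0\}$. If
the null vector $\theta(z)$ and $\xi(z)\in E_{\theta(z)}$ are holomorphic in
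$z$, then so is $X_{\theta(z)}(x)\xi(z)$, for every $x$.
\end{lemma}

\begin{proof}
Locally in $z$, choose a holomorphic basis of $E_{\theta(z)}$ independent of
$x$. Then \eqref{eq:X} becomes a system $D_zX_z=F_z$ for the entries of $X$,
where $D_z=\theta(z)\cdot\nabla+N(x,z)$, and $N$ and $F_z$ are smooth and
holomorphic in $z$.

For $\lambda>0$, the operator $D=\theta\cdot\nabla-2\lambda\,\theta\cdot x$
satisfies $[D^*,D]=4\lambda|\theta|^2$. Therefore
\begin{equation}\label{eq:dbar}
4\lambda|\theta|^2\,\|e^{\lambda|x|^2}X\|_{L^2}^2
\leq\|e^{\lambda|x|^2}\theta\cdot\nabla X\|_{L^2}^2
\end{equation}
for $X\in C_c^\infty(\B)$. By mollification, this holds for all compactly
supported $X\in L^2(\B)$ with $\theta\cdot\nabla X\in L^2$. Taking $\lambda$
large gives $\|X\|_{L^2}\leq C\|D_zX\|_{L^2}$. This proves uniqueness, and
homogeneity follows. Applying the estimate to difference quotients in $x$ and
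iterating, we find that $X_z$ is smooth, and that
\[
\|X\|_{H^k}\leq C_k\|D_zX\|_{H^k},\qquad X\in C_c^\infty(\B),
\]
for all $k\geq0$, locally uniformly in $z$. Now
\[
D_z(X_w-X_z)=F_w-F_z-(D_w-D_z)X_w .
\]
It follows first that $X_w\to X_z$ in every $H^k$ as $w\to z$. After
division by $w-z$, the right-hand side then converges in every $H^k$. Hence
so does $(X_w-X_z)/(w-z)$, and Sobolev embedding completes the proof.
\end{proof}

We apply this along conics. Up to a scalar factor, any null vector is
$\theta_0=e_1+ie_2$ with $e_1,e_2$ real and orthonormal. For any real unit
vector $e_3$ orthogonal to $e_1$ and $e_2$, set
\begin{equation}\label{eq:conic}
\theta(z)=\theta_0+2ze_3-z^2\overline{\theta_0},\qquad
\sigma(z)=e_3-z\overline{\theta_0},\qquad z\in\C .
\end{equation}
The vectors $\theta(z)$ are null and span the same complex space as
$e_1,e_2,e_3$. The hyperplane $\{v:\theta(z)\cdot v=0\}$ is spanned by
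$\theta(z)$, $\sigma(z)$, and the vectors $e$ orthogonal to $e_1,e_2,e_3$.
Near $z=\infty$ we use instead
\begin{equation}\label{eq:infty}
\hat\theta(z)=z^{-2}\theta(z),\qquad
\hat\sigma(z)=\sigma(z)-z^{-1}\theta(z)=-e_3-z^{-1}\theta_0 .
\end{equation}
Both are holomorphic in $1/z$, and $\hat\theta(\infty)\neq0$.

\begin{lemma}\label{lem:int}
Theorem \ref{thm:lin} holds if the two sets of coefficients agree to
infinite order on $\partial\Omega$.
\end{lemma}

\begin{proof}
Extend the coefficients smoothly to $\R^n$ so that they agree outside
$\Omega$ and $\operatorname{Re}\mu_j>0$. Given a smooth solution of the first
system on $\overline\B$, replace it in $\Omega$ by a solution of the second
system with the same Cauchy data. The result is a weak solution of the second
system in $\B$, and it is smooth by ellipticity. Thus, for each smooth
solution $U_1$ of the first system \eqref{eq:red}, there is a smooth solution
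$U_2$ of the second with
\[
\operatorname{supp}(U_2-U_1)\subset\Ob .
\]
We take for $U_1$ the solutions $e^{\tau\theta\cdot x}A^\tau$ of Lemma
\ref{lem:CGO}.

\smallskip
\emph{Step 1: the leading order.} Let
$W^\tau=e^{-\tau\theta\cdot x}(U_2-U_1)$. Then
\[
\mP_{2,\tau}W^\tau=(\mP_{1,\tau}-\mP_{2,\tau})A^\tau=O(\tau)
\quad\mbox{in }L^2 .
\]
By \eqref{eq:Carl}, a subsequence of $W^\tau$ converges weakly in $L^2$ to
some $W$ supported in $\Ob$. Divide the equations
\[
\mP_{2,\tau}(A^\tau+W^\tau)=0,\qquad(\tau\theta+\nabla)\cdot(W^\tau)'=0
\]
by $\tau$ and pass to the limit in the sense of distributions. This gives
$T_2(Y\xi+W)=0$ and $\theta\cdot W'=0$. Letting $\xi$ run through a basis of
$E_\theta$, we obtain an $\operatorname{End}(E_\theta)$-valued solution
$\tilde Y\in L^2$ of $T_2\tilde Y=0$ that equals $Y$ outside $\Ob$. Then
$G_\theta=\tilde YY^{-1}$ satisfies
\begin{equation}\label{eq:G}
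2\theta\cdot\nabla G_\theta=\mA_2(\theta)G_\theta-G_\theta\mA_1(\theta).
\end{equation}
Lemma \ref{lem:hol} applies to $G_\theta-I$ with $j=2$, $d=0$ and
$F=\mA_2-\mA_1$.

\smallskip
\emph{Step 2: $G_\theta$ is scalar.} Fix $x$. The function
$G_{\theta(z)}(0,1)$ is entire. It is bounded because
$G_{\theta(z)}=G_{\hat\theta(z)}$, so it is constant. The vector
$(G_{\theta_0}(0,1))'$ is therefore orthogonal to every $\theta(z)$, hence to
$e_1,e_2,e_3$. Since $e_3$ is arbitrary, it vanishes. So for every null
$\theta$ we may write
\[
G_\theta(v,q)=(M_\theta v,\ \ell_\theta(v)+\kappa_\theta q).
\]
Applying \eqref{eq:G} to the vector $(0,1)$ and using \eqref{eq:A}, we get
\begin{equation}\label{eq:G1}
M_\theta\theta=\kappa_\theta\theta,\qquad
2\theta\cdot\nabla\kappa_\theta
=-\kappa_\theta\,\theta\cdot(c_2-c_1)-\ell_\theta(\theta).
\end{equation}
By the first identity, $M_{\theta(z)}-\kappa_{\theta(z)}$ takes the same value
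on $\sigma(z)$ and on $\hat\sigma(z)$. This value is thus entire and bounded,
hence constant. As before, it is orthogonal to $e_1,e_2,e_3$. The same is
true of the value on a fixed vector $e$ orthogonal to $e_1,e_2,e_3$. So the
range of $M_{\theta_0}-\kappa_{\theta_0}$ is orthogonal to $e_1,e_2,e_3$.
Varying $e_3$ gives $M_\theta=\kappa_\theta I$ for every null $\theta$.

Now apply \eqref{eq:G} to a constant vector $(v,0)\in E_\theta$. The first
$n$ components read
\[
\big(2\theta\cdot\nabla\kappa_\theta
-\kappa_\theta\,\theta\cdot(a_2-a_1)\big)v=\ell_\theta(v)\,\theta .
\]
Since $n\geq3$, we may choose $v$ not parallel to $\theta$. The scalar factor
on the left therefore vanishes, and then $\ell_\theta=0$. By \eqref{eq:G1},
the compactly supported function $\kappa_\theta(\mu_2/\mu_1)^{1/2}-1$ is
annihilated by $\theta\cdot\nabla$. It is zero by \eqref{eq:dbar}, so that
\[
\kappa_\theta=\kappa:=(\mu_1/\mu_2)^{1/2}.
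\]
The last component of \eqref{eq:G} now gives $\theta\cdot(J_2-J_1)v=0$
whenever $\theta\cdot v=0$. Every null vector is thus an eigenvector of
$(J_2-J_1)^T$. The eigenvalue is continuous on the connected set of null
vectors and takes finitely many values, so it does not depend on $\theta$.
As null vectors span $\C^n$, we conclude that
\begin{equation}\label{eq:gauge}
a_2-a_1=c_1-c_2=2\kappa^{-1}\nabla\kappa,\qquad J_2-J_1=hI,
\end{equation}
where $h$ is a smooth function supported in $\Ob$.

\smallskip
\emph{Step 3: the next order.} It remains to show that $\kappa=1$ and $h=0$.
Put $\tilde U=(\tilde v,\tilde q)=\kappa^{-1}U_2$. By \eqref{eq:A} and
\eqref{eq:gauge}, the operator $\kappa^{-1}\mP_2\kappa-\mP_1$ is the sum of
$(v,q)\mapsto(0,-h\dvg v)$ and an operator of order zero. Moreover,
\begin{equation}\label{eq:divt}
\dvg\tilde v=-\kappa^{-1}\nabla\kappa\cdot\tilde v .
\end{equation}
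Hence $(\mP_1+R)\tilde U=0$ for a smooth matrix $R(x)$ that is supported in
$\Ob$ and depends only on the coefficients.

The function $Z^\tau=\tau e^{-\tau\theta\cdot x}(\tilde U-U_1)$ is supported
in $\Ob$ and satisfies
\[
(\mP_{1,\tau}+R)Z^\tau=-\tau RA^\tau .
\]
It is bounded in $L^2$ by \eqref{eq:Carl}. By \eqref{eq:divt},
\[
(\theta+\tau^{-1}\nabla)\cdot(Z^\tau)'
=-\kappa^{-1}\nabla\kappa\cdot(A^\tau+\tau^{-1}Z^\tau)' .
\]
A weak limit $Z$ therefore satisfies $T_1Z=-RY\xi$ and
$\theta\cdot Z'=-\kappa^{-1}\nabla\kappa\cdot(Y\xi)'$. Define $X_\theta$ by
$X_\theta Y\xi=Z$ for $\xi$ in a basis of $E_\theta$. Then $X_\theta$ is
supported in $\Ob$, solves \eqref{eq:X} with $j=1$ and $F=R$, and
\begin{equation}\label{eq:Xdiv}
\theta\cdot\big(X_\theta(v,q)\big)'=-\kappa^{-1}\nabla\kappa\cdot v,
\qquad(v,q)\in E_\theta .
\end{equation}

Lemma \ref{lem:hol} now applies with $d=-1$, so that
$X_{\theta(z)}=z^{-2}X_{\hat\theta(z)}$. For $e$ orthogonal to
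$e_1,e_2,e_3$, the entire functions $X_{\theta(z)}(0,1)$ and
$X_{\theta(z)}(e,0)$ are $O(|z|^{-2})$ at infinity, and so vanish. The entire
function $X_{\theta(z)}(\theta(z),0)$ is bounded, and so equals a constant
$k_0$. By \eqref{eq:infty},
\[
X_{\theta(z)}(\sigma(z),0)=z^{-1}k_0+O(|z|^{-2}).
\]
The left-hand side is entire. It must vanish, and then $k_0=0$. This proves
that $X_\theta=0$ for all null $\theta$.

From \eqref{eq:Xdiv} we get $\nabla\kappa=0$. Hence $\kappa=1$, and
$\mu_1=\mu_2$. By \eqref{eq:gauge}, $a_1=a_2$ and $V_2-V_1=hI$, so that
$(R(v,q))'=hv$. On the other hand, \eqref{eq:X} gives $R|_{E_\theta}=0$.
Thus $h=0$, and it follows that $b_1=b_2$ and $B_1=B_2$.
\end{proof}

We turn to the boundary, where the question reduces to a computation with
the decaying solutions of the Stokes system in a half-space.

\begin{lemma}\label{lem:bdry}
If $\mC_1\subset\mC_2$, then $\delta\mu=\mu_2-\mu_1$, $\delta b=b_2-b_1$ and
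$\delta B=B_2-B_1$ vanish to infinite order on $\partial\Omega$.
\end{lemma}

\begin{proof}
Define
\[
I_j(v,w)=\int_\Omega\Big(2\mu_j\,\eps(v):\eps(w)
+\big((b_j\cdot\nabla)v+B_jv\big)\cdot w\Big)dx .
\]
Let $v$ and $\tilde v$ be the velocities of solutions of the first and second
systems with the same Cauchy data. Let $w$ be the velocity of a solution of
the transpose of the second system. Equality of the tractions gives
$I_1(v,w)=I_2(\tilde v,w)$. Also $I_2(\tilde v-v,w)=0$, since $\tilde v-v$ is
solenoidal and vanishes on $\partial\Omega$. Hence
\begin{equation}\label{eq:orth}
(I_2-I_1)(v,w)=0 .
\end{equation}

Let $t$ be the distance to $\partial\Omega$. We use two standard facts from
the calculus of elliptic boundary problems \cite{BdM,Gr}. First, a system
\eqref{eq:lin} has a Poisson operator that maps a boundary field $\phi$ to a
solution whose velocity $P\phi$ equals $\phi$ on $\partial\Omega$, up to a
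smoothing operator. The principal symbol of $P$ at
$(y,\eta)\in T^*\partial\Omega$ maps a boundary value to the decaying solution
of the constant-coefficient Stokes system in the tangent half-space, with
tangential frequency $\eta$. Second, let $P,\tilde P$ be two such operators,
let $D,\tilde D$ be differential operators of orders $l,\tilde l$, and let
$\omega=t^r\omega_0(y)+O(t^{r+1})$ be smooth. Then
$\int_\Omega\omega\,DP\phi\cdot\tilde D\tilde P\tilde\phi\,dx$ is the bilinear
form of a pseudodifferential operator of order $l+\tilde l-r-1$ on
$\partial\Omega$. Its principal symbol is the same integral over $0<t<\infty$,
formed with $t^r\omega_0(y)$, the frozen principal parts of $D,\tilde D$, and
the half-space solutions of frequencies $\eta$ and $-\eta$.

Assume inductively that for some $k\geq0$,
\begin{gather*}
\delta\mu=\frac{t^k}{k!}m+O(t^{k+1}),\qquad
\delta b=\frac{t^{k-1}}{(k-1)!}\beta+O(t^k),\\
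\delta B=\frac{t^{k-2}}{(k-2)!}\Gamma+O(t^{k-1}),
\end{gather*}
where $m,\beta,\Gamma$ are functions on $\partial\Omega$. The term in $\beta$
is absent if $k=0$, and the term in $\Gamma$ is absent if $k\leq1$. We then
set these quantities to zero. The assumption is trivial for $k=0$, and we
have to show that $m$, $\beta$ and $\Gamma$ vanish.

Fix $y\in\partial\Omega$, let $e_n=-\nu(y)$, and let $\eta,e$ be any
orthonormal tangent vectors. With $\theta=i\eta-e_n$ and $t=x\cdot e_n$, the
fields
\[
v^1=\theta\exp(\theta\cdot x),\qquad v^2=e\exp(\theta\cdot x),\qquad
v^3=(t\theta-e_n)\exp(\theta\cdot x)
\]
are decaying Stokes velocities, with pressures $0$, $0$ and
$-2\mu\exp(\theta\cdot x)$. Their symmetric gradients are
$\exp(\theta\cdot x)$ times $\theta\otimes\theta$,
$\frac12(\theta\otimes e+e\otimes\theta)$ and $t\,\theta\otimes\theta$. Their
complex conjugates have frequency $-\eta$. By \eqref{eq:orth}, the symbol of
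order $1-k$ vanishes, that is, $Q_{rs}=0$ for $1\leq r,s\leq3$, where
\begin{multline*}
Q_{rs}=2^{k+1}\int_0^\infty\Big(\frac{2m\,t^k}{k!}\,
\eps(v^r):\eps(\overline{v^s})\\
+\frac{t^{k-1}}{(k-1)!}(\beta\cdot\nabla)v^r\cdot\overline{v^s}
+\frac{t^{k-2}}{(k-2)!}\Gamma v^r\cdot\overline{v^s}\Big)dt .
\end{multline*}
Using $\theta\cdot\overline\theta=2$ and
$\int_0^\infty t^l\exp(-2t)\,dt=l!\,2^{-l-1}$, we find
\[
Q_{21}=4\,\overline\theta\cdot\Gamma e,\qquad Q_{12}=4\,e\cdot\Gamma\theta,
\qquad Q_{22}=2m+2\beta\cdot\theta+4\,e\cdot\Gamma e .
\]
These vanish for $\eta$ and for $-\eta$, and for every choice of $\eta,e$.
Hence $\beta=\beta_ne_n$, $\Gamma e_n=\gamma_ne_n$, and $\Gamma$ acts on
tangent vectors as a scalar $\gamma$. We then obtain
\begin{align*}
Q_{22}&=2m-2\beta_n+4\gamma,&
Q_{11}&=8m-4\beta_n+4\gamma+4\gamma_n,\\
Q_{31}&=\tfrac{k-1}2Q_{11}+8m+4\gamma_n,&
Q_{13}&=Q_{31}-4\beta_n .
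\end{align*}
The second line gives $\beta_n=0$ and $\gamma_n=-2m$. Then $Q_{11}=0$ gives
$\gamma=0$, and $Q_{22}=0$ gives $m=0$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Lemma \ref{lem:bdry} provides the hypothesis of Lemma \ref{lem:int}.
\end{proof}

\section{Uniqueness for the nonlinear system}\label{sec:nonlinear}

We now prove Theorem \ref{thm:NS} by linearization, following Isakov
\cite{Is}. As in \cite{JNS}, we work with sets of Cauchy data because the
Dirichlet problem may be degenerate. Case (ii) is reduced to full data by
Runge approximation, as in \cite{AU}. In that case we fix
$\Omega'\Subset\Omega''\Subset\Omega$, the complements of two closed collars
of $\partial\Omega$, such that the coefficients agree outside $\Omega'$. The
collars are connected. All coefficients in this section are real.

We first record a unique continuation property. Suppose that an
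$H^2\times H^1$ solution of \eqref{eq:lin}, in $\Omega$ or in a connected
collar, has zero Cauchy data on $\Sigma$. Its extension by zero across
$\Sigma$ is a weak, hence smooth, solution. Since $\mP U=0$, we have
$|\Delta U|\leq C(|U|+|\nabla U|)$, and the solution vanishes by Aronszajn's
theorem \cite{Ar}. This applies to the difference of two smooth solutions of
\eqref{eq:NS} with velocities $u$ and $\tilde u$, because that difference
solves \eqref{eq:lin} with $b=\rho u$ and $B=K+\rho\nabla\tilde u$.

Fix an integer $s>n/2+2$, and let
\[
\mX=\{(v,p)\in H^s(\Omega;\R^n)\times H^{s-1}(\Omega;\R):\ \dvg v=0\}.
\]
Let $\mX_0$ be the subspace where $v|_{\partial\Omega}=0$. Let $\mX_\Sigma$ be
the space of smooth elements of $\mX$ with $v=0$ on
$\partial\Omega\setminus\Sigma$. The elliptic estimate of \cite{ADN}, unique
continuation and the usual compactness argument give
\begin{equation}\label{eq:apriori}
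\|W\|_\mX\leq C\big(\|\mS W\|_{H^{s-2}}
+\|\mT W\|_{H^{s-1/2}\times H^{s-3/2}}\big),\qquad W\in\mX .
\end{equation}
The Dirichlet problem satisfies the Fredholm alternative. The range of
$\mS:\mX_0\to H^{s-2}$ consists of the fields that are $L^2$-orthogonal to a
finite-dimensional space $\mZ$. This is the space of velocities of the smooth
solutions of the homogeneous transposed Dirichlet problem. Finally, by
iterating the elliptic estimate, a solution of \eqref{eq:NS} in $\mX$ with
smooth boundary velocity is smooth. All its norms are then bounded in terms
of its norm in $\mX$ and the norms of its boundary velocity.

\begin{lemma}\label{lem:dual}
{\rm(a)} There is a finite-dimensional space $\mF\subset\mX_\Sigma$ such that
$\mS(\mX_0+\mF)=H^{s-2}$.

{\rm(b)} In case {\rm(ii)}, the velocity of any smooth solution of
\eqref{eq:lin} is a limit in $C^\infty(\overline{\Omega'})$ of velocities of
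solutions in $\mX_\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $\mS^t(w,\varpi)=g$, $\dvg w=0$ and $w|_{\partial\Omega}=0$. For
$(v,p)\in\mX$, Green's formula reads
\begin{equation}\label{eq:Green}
\int_\Omega\big(\mS(v,p)\cdot w-v\cdot g\big)dx
=\int_{\partial\Omega}v\cdot\mathsf t(w,\varpi)\,dS .
\end{equation}
The boundary velocities of $\mX_\Sigma$ include all fields in
$C_c^\infty(\Sigma)$ with zero flux. So if the right-hand side vanishes on
$\mX_\Sigma$, then $\mathsf t(w,\varpi)$ is a constant multiple of $\nu$ on
$\Sigma$. After adding a constant to $\varpi$, the pair $(w,\varpi)$ has zero
Cauchy data on $\Sigma$.

With $g=0$, this and unique continuation show that no nonzero element of
$\mZ$ is orthogonal to $\mS(\mX_\Sigma)$. This proves (a).

For (b), let $g\in L^2(\Omega'')$, extended by zero, be orthogonal to the
velocities of all solutions in $\mX_\Sigma$. These include the solutions of
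the homogeneous Dirichlet problem, so $(w,\varpi)\in H^2\times H^1$ as above
exists. Let $\Lambda_w$ be the functional on $\mX_\Sigma$ given by the
right-hand side of \eqref{eq:Green}, and define $\Lambda_z$ for $z\in\mZ$ in
the same way. If all the $\Lambda_z$ vanish at $(v,p)$, then
$\mS(v,p)\in\mS(\mX_0)$. In that case $v|_{\partial\Omega}$ is the boundary
velocity of a solution in $\mX_\Sigma$, and $\Lambda_w(v,p)=0$. Since $\mZ$ is
finite-dimensional, $\Lambda_w=\Lambda_z$ for some $z\in\mZ$.

Replacing $w$ by $w-z$ and adjusting the pressure, we may assume that
$(w,\varpi)$ has zero Cauchy data on $\Sigma$. It then vanishes outside
$\overline{\Omega''}$. By \eqref{eq:Green}, $g$ is orthogonal to the velocity
of every smooth solution. This gives approximation in $L^2(\Omega'')$, and
interior regularity gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NS}]
For $U=(u,p)\in\mO$, let $\Psi(U)=(\tilde u,\tilde p)\in\mM_2$ have the same
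Cauchy data on $\Sigma$. By unique continuation, $\Psi(U)$ is unique, and in
case (ii) it equals $U$ outside $\Omega'$. In both cases
$\mT_2\Psi(U)=\mT_1U$ on all of $\partial\Omega$.

\smallskip
\emph{Step 1: continuity of $\Psi$ on an open set.} Let $\mO_N$ be the set of
$U\in\mO$ such that $\|\Psi(U)\|_{H^{s+1}\times H^s}\leq N$. Suppose that
$U_k\in\mO_N$ and $U_k\to U\in\mO$. Every subsequence of $\Psi(U_k)$ has a
further subsequence that converges weakly in $H^{s+1}\times H^s$ and strongly
in $\mX$. The limit solves the second system and has Cauchy data $\mT_1U$. It
is therefore smooth and equal to $\Psi(U)$. So $\mO_N$ is closed in $\mO$, and
$\Psi:\mO_N\to\mX$ is continuous. Since $\mM_1$ is a complete metric space,
Baire's theorem shows that some $\mO_N$ contains a nonempty open set $\mO'$.

Fix $U\in\mO'$. Let $\mS_1$ and $\mS_2$ be the linearizations of the two
systems about $U$ and $\Psi(U)$.

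\smallskip
\emph{Step 2: curves of solutions.} Let $W\in\mX_\Sigma$ satisfy $\mS_1W=0$.
By Lemma \ref{lem:dual}(a), $\mS_1$ has a bounded right inverse
$\mathcal R:H^{s-2}\to\mX_0+\mF$. The pair $U+tW+\mathcal Rg$ solves the first
system \eqref{eq:NS} if and only if
\[
g+\rho_1(z\cdot\nabla)z=0,
\]
where $z$ is the velocity of $tW+\mathcal Rg$. For small real $t$, the
implicit function theorem gives a solution $g=O(t^2)$ in $H^{s-2}$. We obtain
solutions $U_t=U+tW+O(t^2)$ in $\mX$. Their boundary velocities lie in a fixed
finite-dimensional space of smooth fields that vanish outside $\Sigma$. Hence
$U_t\in\mM_1$, and $U_t$ is bounded in every Sobolev space. It follows that
$U_t\to U$ in $C^\infty$, and that $U_t\in\mO'$ for small $t$.

\smallskip
\emph{Step 3: linearization.} Let $Z_t=(\Psi(U_t)-\Psi(U))/t$, with velocity
$z_t$. Then
\[
\mS_2Z_t=-t\rho_2(z_t\cdot\nabla)z_t,\qquad \mT_2Z_t\to\mT_1W .
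\]
By \eqref{eq:apriori}, $\|Z_t\|_\mX\leq C(1+\|tZ_t\|_\mX\|Z_t\|_\mX)$. By
Step 1, $tZ_t\to0$ in $\mX$. So $Z_t$ is bounded and $\mS_2Z_t\to0$. By
\eqref{eq:apriori} again, $Z_t$ converges in $\mX$ to a solution $\tilde W$ of
$\mS_2\tilde W=0$ with $\mT_2\tilde W=\mT_1W$. This solution is smooth. In
case (i), taking real and imaginary parts, we have shown that
$\mC_1\subset\mC_2$ for the linearized systems.

In case (ii), let $W$ be any smooth real solution of the first linearized
system. Approximate it by solutions $W_k\in\mX_\Sigma$ as in Lemma
\ref{lem:dual}(b). The differences $\tilde W_k-W_k$ have zero Cauchy data, and
\[
\mS_2(\tilde W_k-W_k)=(\mS_1-\mS_2)W_k .
\]
The operator $\mS_1-\mS_2$ acts only on the velocity, and its coefficients are
supported in $\overline{\Omega'}$. By \eqref{eq:apriori}, the differences
converge to some $Z\in\mX$ with $\mT_2Z=0$ and $\mS_2(W+Z)=0$. So
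$\mC_1\subset\mC_2$ in this case as well.

\smallskip
\emph{Step 4: separation of the coefficients.} By Theorem \ref{thm:lin} and
\eqref{eq:bB}, for every $U\in\mO'$,
\begin{equation}\label{eq:sep}
\mu_1=\mu_2,\qquad\rho_1u=\rho_2\tilde u,\qquad
K_1+\rho_1\nabla u=K_2+\rho_2\nabla\tilde u .
\end{equation}
Let $r=\rho_1/\rho_2$. The fields $u$ and $\tilde u=ru$ are solenoidal and
agree on $\partial\Omega$. Hence $\nabla r\cdot u=0$ in $\Omega$ and
$(r-1)u=0$ on $\partial\Omega$. Differentiating along the curves of Step 2, we
get
\[
\nabla r\cdot v=0\quad\mbox{in }\Omega,\qquad
(r-1)v=0\quad\mbox{on }\partial\Omega
\]
for the velocity $v$ of every solution of the first linearized system in
$\mX_\Sigma$. In case (ii), $r=1$ outside $\Omega'$, and Lemma
\ref{lem:dual}(b) extends these identities to all smooth solutions.

By Lemma \ref{lem:CGO}(b), at any $x\in\Ob$ the space of values $v(x)$ of
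complex solutions contains every null vector. It is therefore $\C^n$. Thus
$\nabla r=0$ and $r|_{\partial\Omega}=1$, so that $\rho_1=\rho_2$. Now
\eqref{eq:sep} gives $\tilde u=u$ and $K_1=K_2$. Subtracting the two equations
\eqref{eq:NS} gives $f_2-f_1=\nabla\pi$ with $\pi=\tilde p-p$, and equality of
the tractions gives $\pi|_{\partial\Omega}=0$.

Finally, for any $(u,p)\in\mM_1$, the pair $(u,p+\pi)$ belongs to $\mM_2$. By
unique continuation, it is the only element of $\mM_2$ with the same Cauchy
data on $\Sigma$.
\end{proof}

\section{Estimates for CGO solutions}\label{sec:CGO}

It remains to prove Lemma \ref{lem:CGO}. Part (a) is the Carleman estimate
with a linear weight. We recall its proof by convexification, as in
\cite{DKSU}, to show that matrix coefficients cause no difficulty.

\begin{proof}[Proof of Lemma \ref{lem:CGO}(a)]
After a rotation and a rescaling of $\tau$, we may assume that
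$|e^{-\tau\theta\cdot x}|=e^{\tau x_1}$. Let
$\varphi=\tau x_1+\lambda x_1^2/2$ with $\lambda\geq1$, and write
$\varphi_1=\partial_1\varphi$. Then $e^\varphi\Delta e^{-\varphi}=S+A$, where
$S=\Delta+\varphi_1^2$ is symmetric, $A=-2\varphi_1\partial_1-\lambda$ is
antisymmetric, and
\[
[S,A]=-4\lambda\partial_1^2+4\lambda\varphi_1^2 .
\]
For $Z\in C_c^\infty(\B)$ and $w=e^\varphi Z$, it follows that
\[
\|e^\varphi\Delta Z\|^2\geq\|Sw\|^2+4\lambda\|\varphi_1w\|^2 ,
\]
with norms in $L^2$. We also have
$\|\nabla w\|^2\leq\|\varphi_1w\|^2+\|Sw\|\,\|w\|$. If $\tau$ is large compared
to $\lambda$, then $\tau/2\leq\varphi_1\leq2\tau$ on $\B$, and we obtain
\[
\lambda\big(\tau^2\|e^\varphi Z\|^2+\|e^\varphi\nabla Z\|^2\big)
\leq C\|e^\varphi\Delta Z\|^2
\]
with $C$ independent of $\lambda$ and $\tau$. For a fixed large $\lambda$, the
left-hand side absorbs the lower-order terms of $\mQ$. The factor
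$e^{\lambda x_1^2/2}$ is bounded above and below on $\B$. Taking
$Z=e^{\tau\theta\cdot x}W$ gives \eqref{eq:Carl}.
\end{proof}

A solution of $\mP U=0$ need not be solenoidal. To keep the constraint, we
correct approximate solutions with the following lemma, which uses a
representation by potentials of the type found in \cite{ER,HLW}. Let $\B_1$ be
a ball containing $\overline\B$.

\begin{lemma}\label{lem:solve}
There is an integer $N_0$ with the following property. For large $\tau$ and
all smooth $(F,g)$ on $\overline{\B_1}$, there is a smooth $W$ on
$\overline\B$ such that
\[
\mP'_\tau W=F,\qquad(\tau\theta+\nabla)\cdot W'=g,\qquad
\|W\|_{C^1(\overline\B)}\leq C\tau^{N_0}\|(F,g)\|_{H^{N_0}(\B_1)} .
\]
\end{lemma}

\begin{proof}
We look for $U=e^{\tau\theta\cdot x}W$ in the form $v=w+\nabla\psi$,
$q=-L\psi$. Since $L\nabla\psi=\nabla L\psi-(\nabla a)^T\nabla\psi$, we have
\begin{align*}
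\mP'U-c\,\dvg v&=Lw+Vw+\big(V-(\nabla a)^T\big)\nabla\psi
-c\,(\dvg w+a\cdot\nabla\psi),\\
-\dvg v&=-\Delta\psi-\dvg w .
\end{align*}
The right-hand sides define an operator $\mQ$, acting on $(w,\psi)$, of the
type considered in Lemma \ref{lem:CGO}(a). Apply \eqref{eq:Carl} on $\B_1$ to
its formal adjoint and the null vector $-\overline\theta$. By the Hahn--Banach
theorem, the equation $\mQ_\tau\Phi=(F-cg,-g)$ has a solution with
$\|\Phi\|_{L^2(\B_1)}\leq C\|(F,g)\|_{L^2(\B_1)}$.

The lower-order coefficients of $\mQ_\tau$ and their derivatives are
$O(\tau)$. Interior estimates for the Laplacian therefore give
\[
\|\Phi\|_{H^k(\B)}\leq C_k\tau^k\|(F,g)\|_{H^k(\B_1)},\qquad k\geq0 .
\]
We set $(w,\psi)=e^{\tau\theta\cdot x}\Phi$ and conclude by Sobolev embedding.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:CGO}(b)]
We use the following theorem on Cauchy--Riemann systems \cite{Es,ER,NU}. If
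$\theta$ is null and $N$ is a smooth square matrix on a closed ball, then
$\theta\cdot\nabla Y=NY$ has a smooth invertible solution on that ball.
Applied to $N=\frac12\mA(\theta)|_{E_\theta}$, it gives
$Y:\overline{\B_1}\to GL(E_\theta)$ with $TY=0$.

It follows that $TU=G$ has a smooth $E_\theta$-valued solution for every
smooth $E_\theta$-valued $G$. Indeed, the substitution $U=Yy$ leads to
$-2\theta\cdot\nabla y=Y^{-1}G$. After extending the right-hand side with
compact support, we solve this by the Cauchy transform in the planes spanned
by $\operatorname{Re}\theta$ and $\operatorname{Im}\theta$.

Set $U_0=Y\xi$. We construct smooth $U_1,U_2,\dots$, independent of $\tau$,
such that $A_k=\sum_{j\leq k}\tau^{-j}U_j$ satisfies
\begin{equation}\label{eq:WKB}
\mP_\tau A_k=\tau^{-k}\mP U_k,\qquad
(\tau\theta+\nabla)\cdot A_k'=\tau^{-k}\dvg U_k' .
\end{equation}
This holds for $k=0$. Assume it for $k$, and let
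\[
U^\flat=\Big(-\frac{\overline\theta}{|\theta|^2}\dvg U_k',\ 0\Big),\qquad
\tilde A=A_k+\tau^{-k-1}U^\flat,\qquad G=\mP U_k+TU^\flat .
\]
Then
\[
(\tau\theta+\nabla)\cdot\tilde A'=\tau^{-k-1}\dvg(U^\flat)',\qquad
\mP_\tau\tilde A=\tau^{-k}G+\tau^{-k-1}\mP U^\flat .
\]
Apply \eqref{eq:div} to $e^{\tau\theta\cdot x}\tilde A$ and cancel the
exponential. Because $\theta$ is null, $L_\tau$ has degree one in $\tau$, so
the right-hand side is $O(\tau^{-k})$. The left-hand side is
$\tau^{1-k}\theta\cdot G'+O(\tau^{-k})$. Hence $\theta\cdot G'=0$, and we can
solve $TU^\sharp=-G$ with $U^\sharp$ taking values in $E_\theta$. The choice
$U_{k+1}=U^\flat+U^\sharp$ gives \eqref{eq:WKB} for $k+1$.

Finally, take $k>N_0$. Apply Lemma \ref{lem:solve} with
$F=-\tau^{-k}\mP'U_k$ and $g=-\tau^{-k}\dvg U_k'$, and set $A^\tau=A_k+W$. Then
$e^{\tau\theta\cdot x}A^\tau$ solves \eqref{eq:red}, and
$A^\tau=Y\xi+O(\tau^{-1})$ in $C^1(\overline\B)$.
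\end{proof}

\end{document}
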